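\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assump}{Assumption}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pen}{\operatorname{pen}}

\title[Identifiability of Multitype Birth-Death Models]{Parameter Identifiability and Consistent Estimation for Multitype Birth-Death Models of Diversification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J80, 92D15; secondary 60J85, 62F12}
\keywords{Diversification model, multitype branching process, reconstructed tree, lumpability, tree shape}

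\begin{document}

\begin{abstract}
In a multitype birth-death model of diversification, the rates at which a species speciates and goes extinct depend on a type that changes over time. We determine exactly what the reconstructed tree reveals about such a model when no types are observed. Two models with positive speciation rates, and with any numbers of types, give the same tree distribution if and only if they coincide after inaccessible types are deleted and lumpable types are merged. Apart from an explicitly described degenerate case, the same is true when branch lengths are discarded and only the shape and depth of the tree are kept. For irreducible supercritical models both results hold for a single tree of growing depth, and maximum likelihood estimation from that tree is consistent. Earlier results with hidden types were limited to generic parameters of a model without extinction.
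\end{abstract}

\maketitle

\section{Introduction}

A phylogeny of living species records some of the speciations in the history of a group, and none of the extinctions. Diversification models are used to estimate the rates of both. Such a model generates a branching tree, of which one sees only the \emph{reconstructed tree}, formed by the ancestors of the species sampled at the present \cite{Nee1994}.

In the multitype models considered here, each lineage carries one of finitely many types. The type fixes its speciation and extinction rates, and itself evolves as a Markov chain. The BiSSE and MuSSE models \cite{Maddison2007,FitzJohn2012} are of this kind, as are their hidden-state variants \cite{Beaulieu2016}. They are usually fitted by maximum likelihood to one tree. To justify this, one must show first that different parameters can be told apart, and then that one large tree is enough to do so.

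\medskip

For a single type the first question is well understood. Arbitrary time-dependent rates are not identifiable \cite{Louca2020}, while piecewise polynomial rates are \cite{Legried2023}. For several types less is known. Popovic and Rivas \cite{Popovic2016} recover rates from counts of small subtrees, given the types of the leaves and of their parents. Tarasov and Uyeda \cite{Tarasov2022} use lumpability of Markov chains to construct state-dependent models with equal likelihoods. Dieselhorst and Stadler \cite{Dieselhorst2026} recently noted that the congruence classes of multitype birth-death processes have not been characterized.

The closest earlier work is that of Dragomir, Allman and Rhodes \cite{DAR2022}, who treat hidden types with no extinction and complete sampling. They assume that the number of types is known, that all speciation and switching rates are positive, that the speciation rates are distinct, and that a certain determinant is nonzero. They then prove identifiability, up to label swapping, from the limiting joint distribution of three edge lengths around a node. They leave three problems open: to allow extinction, to determine what the tree topology alone reveals, and to prove consistency of maximum likelihood from a single tree.

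\medskip

In this paper we address all three, allowing extinction and sampling with a known probability. Call a model \emph{reduced} if no types can be merged in such a way that all rates remain well defined. Every model has a reduction with the same tree distribution. We prove that, when speciation rates are positive, this is the only source of non-identifiability: the tree distribution at any one depth determines the reduction, including its number of types (Theorem \ref{thm:main}). Genericity is thus replaced by a necessary and sufficient condition. For two types that switch into each other, the condition is just that they differ in speciation rate or in extinction rate.

We next show that branch lengths are not needed. The distribution of the unranked tree shape at a known depth determines the reduction if and only if the root type of the reduction is almost surely not absorbing (Theorem \ref{thm:shape}). This contrasts with the single-type case, where the shape of a tree with a given number of leaves carries no information on rates \cite{Lambert2013}.

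For irreducible supercritical models, both results have versions for a single growing tree (Corollary \ref{cor:single} and Theorem \ref{thm:fringe}). For these models we also prove that maximum likelihood is consistent, given the number of types and any upper bound on the rates. With a penalty term, neither needs to be known (Theorem \ref{thm:ML}).

Two ideas from \cite{DAR2022} are retained: subtrees at a node are independent given its type, and Athreya's limit theorem \cite{Athreya1968} turns one tree into a large sample. Where \cite{DAR2022} applies the mixture theorem of \cite{Allman2009}, we show that expectations of tree statistics, viewed as functions of the root type, form an \emph{algebra}. This holds without any nondegeneracy condition. For shapes, the number of nodes along a lineage serves as a substitute for time. Consistency has been proved for hidden Markov models on a line \cite{Leroux1992} and on a fixed binary tree \cite{Weibel2024}, but here the tree is itself the observation. We use instead the classical method of exponentially powerful tests, as in \cite{Schwartz1965}.

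\medskip

Section \ref{sec:model} defines the model and its reduction. Sections \ref{sec:recon} and \ref{sec:count} describe the reconstructed process and the limits obtained from a single tree. Identifiability is proved for metric trees in Section \ref{sec:main} and for shapes in Section \ref{sec:shape}. Section \ref{sec:ML} treats maximum likelihood, and Section \ref{sec:discuss} discusses what remains open.

\section{Model definition}\label{sec:model}

We write $[m]=\{1,\dots,m\}$, $\one$ for the vector of $1$s, and $a\odot b$ for the entrywise product of vectors.

\subsection{The multitype birth-death tree model}

The parameters are a root distribution $\pi$ on $[m]$ and a triple $\theta=(\lambda,\mu,S)$. Here $\lambda,\mu\in[0,\infty)^m$, and $S=(s_{ij})$ has non-negative off-diagonal entries and zero row sums. A lineage of type $i$ splits into two lineages of type $i$ at rate $\lambda_i$, dies at rate $\mu_i$, and switches to type $j\ne i$ at rate $s_{ij}$. Lineages evolve independently. We set $A=S+\diag(\lambda-\mu)$.

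Time is measured as \emph{age} before the present. The process starts at age $T$ from one lineage, with type drawn from $\pi$. Each lineage alive at age $0$ is sampled independently with a fixed, known probability $\rho\in(0,1]$. Keeping only the ancestors of sampled lineages gives the \emph{colored reconstructed tree}. Erasing its types gives the observed tree. The model of \cite{DAR2022} is the case $\mu=0$, $\rho=1$.

We order the two children of each node uniformly at random, which neither adds nor removes information. A tree of depth $t$ then consists of a \emph{shape}, meaning a finite ordered rooted binary tree, and the ages in $(0,t)$ of its internal nodes. Let $\mathcal X_t$ be the space of these trees. Densities are taken with respect to counting measure on shapes and Lebesgue measure on ages.

Let $p_i(t)$ be the probability that a lineage of type $i$ and age $t$ has a sampled descendant. Let $P_{i,t}$ be the distribution on $\mathcal X_t$ of its observed tree, given that it has one. The \emph{tree distribution} of the model is
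$$P_{\pi,T}=\sum_i\tilde\pi_iP_{i,T},\qquad \tilde\pi_i=\frac{\pi_ip_i(T)}{\sum_j\pi_jp_j(T)}.$$
For bounded measurable $f$ on $\mathcal X_t$, let $P_tf\in\R^m$ be the vector with entries $\int f\,dP_{i,t}$. A superscript $\theta$ or $*$ indicates the parameters when needed.

\subsection{Lumping of types}

By an \emph{algebra} we mean a subspace of $\R^m$ that contains $\one$ and is closed under $\odot$. The algebras are exactly the spaces of vectors constant on the blocks of a partition of $[m]$.

\begin{definition}
A partition of $[m]$ is a \emph{lumping} of $\theta$ if its algebra contains $\lambda$ and $\mu$ and is invariant under $S$. Equivalently, $\lambda_i$, $\mu_i$, and $\sum_{j\in B}s_{ij}$ for each block $B$, depend only on the block containing $i$.

An intersection of such algebras is another one, so there is a smallest, $W_\theta$, which corresponds to the coarsest lumping. The \emph{quotient} $\bar\theta$ has the blocks of this lumping as its types, with the rates just listed. We call $\theta$ \emph{reduced} if $W_\theta=\R^m$.
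\end{definition}

This is lumpability in the sense of \cite{Kemeny1960}, with speciation and extinction rates also respected. The quotient is reduced, since a lumping of $\bar\theta$ pulls back to a lumping of $\theta$.

Type $j$ is \emph{accessible} from $i$ if it can be reached by zero or more switches of positive rate. Type $i$ is \emph{absorbing} if $s_{ii}=0$.

\begin{definition}
The \emph{reduction} of $(\pi,\theta)$ is obtained by deleting the types not accessible from the support of $\pi$, passing to the quotient, and summing $\pi$ over blocks.
\end{definition}

\begin{lemma}\label{lem:lump}
The quantities $p_i(t)$ and $P_{i,t}$ equal those of the block of $i$ in $\bar\theta$. Hence a model and its reduction have the same tree distribution.
\end{lemma}

\begin{proof}
Replace each type by its block. The rates of splitting, dying and entering another block depend only on the current block, so the resulting process is the one with parameters $\bar\theta$. Inaccessible types never occur.
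\end{proof}

To compare $\theta$ and $\theta^*$ we use their disjoint union $\theta\oplus\theta^*$. This has the types of both, with no switching between the two groups.

\section{The reconstructed process}\label{sec:recon}

Conditioning on the first event gives
\begin{equation}\label{eq:p}
p'=Ap-\lambda\odot p\odot p,\qquad p(0)=\rho\one .
\end{equation}
Thus $p$ is real analytic on $[0,\infty)$. Following a single line of descent shows that $p_i(t)\ge\rho\exp(-t\max_k\mu_k)$. Define
$$x_i(t)=\lambda_ip_i(t),\qquad q_{ij}(t)=s_{ij}\frac{p_j(t)}{p_i(t)}\quad(i\ne j),$$
and let $Q(t)$ be the matrix with these off-diagonal entries and zero row sums. The next lemma is known \cite{Popovic2016,Celentano2024}. We include its proof because the density formula is needed later.

\begin{lemma}\label{lem:recon}
Given the root type, a colored reconstructed tree with $N\ge1$ leaves has density
\begin{equation}\label{eq:dens}
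\rho^N\prod_{\text{nodes}}\lambda_k\prod_{\text{switches}}s_{kl}\prod_{\text{segments}}\exp\int a_k(t)\,dt,\qquad a_k(t)=A_{kk}-2x_k(t).
\end{equation}
Here $k$ is the type of an internal node, or of a segment between consecutive events, and $k\to l$ is a switch. Conditioned on being non-empty, this tree is a pure-birth process in which a lineage of type $i$ and age $t$ splits at rate $x_i(t)$ and switches to $j$ at rate $q_{ij}(t)$.
\end{lemma}

\begin{proof}
A lineage of type $k$ experiences events at total rate $\lambda_k+\mu_k-s_{kk}$. Within a segment, the only events allowed are speciations in which one of the two children leaves no sampled descendant. These contribute the rate $2\lambda_k(1-p_k(t))$, which gives $a_k$ and \eqref{eq:dens}.

By \eqref{eq:p}, $a_k=p_k'/p_k-x_k-\sum_{l\ne k}q_{kl}$. A segment from age $t$ down to age $r$ therefore contributes $p_k(t)/p_k(r)$ times the probability of no event in the stated pure-birth process. These ratios turn $\lambda_k$ into $x_k$ at nodes and $s_{kl}$ into $q_{kl}$ at switches, and they cancel $\rho$ at leaves. The remaining factor is the value of $p$ at the root, which the conditioning removes.
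\end{proof}

For $t\ge s$, let $\Phi(t,s)_{ij}$ be the probability, in this pure-birth process, that a lineage of type $i$ and age $t$ reaches age $s$ in type $j$ without splitting. Then
$$\partial_t\Phi(t,s)=\big(Q(t)-\diag x(t)\big)\Phi(t,s),\qquad \Phi(s,s)=I,$$
so $\Phi(t,s)$ is invertible and has positive diagonal.

Let $0<s<r<t\le T$, and let $f,g$ be bounded measurable functions on $\mathcal X_s$. Define $H_{r,t}(f,g)$ on $\mathcal X_T$ as follows. If the tree has exactly one node older than $s$, and its age is in $(r,t)$, the value is $f(\mathcal T_1)g(\mathcal T_2)$, where $\mathcal T_1,\mathcal T_2$ are the left and right subtrees descending from age $s$. Otherwise the value is $0$. Conditioning on the age and type of that node gives
\begin{equation}\label{eq:split}
P_TH_{r,t}(f,g)=\int_r^t\Phi(T,v)\Big[x(v)\odot\big(\Phi(v,s)P_sf\big)\odot\big(\Phi(v,s)P_sg\big)\Big]dv .
\end{equation}

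Let $\mathcal S$ be the countable set of shapes. Write $\bullet$ for the one-leaf shape, and $\tau\vee\tau'$ for the shape with left subtree $\tau$ and right subtree $\tau'$. Let $g_\tau(i,t)$ be the probability of shape $\tau$ under $P_{i,t}$. As vectors indexed by $i$,
$$g_\bullet(t)=\Phi(t,0)\one,\qquad g_{\tau\vee\tau'}(t)=\int_0^t\Phi(t,v)\big[x(v)\odot g_\tau(v)\odot g_{\tau'}(v)\big]dv .$$
By induction each $g_\tau(i,\cdot)$ is analytic on $[0,\infty)$. Also $\sum_\tau g_\tau=1$.

Our identifiability results require the following assumption. Section \ref{sec:main} shows that it cannot be dropped.

\begin{assump}\label{a:pos}
All speciation rates $\lambda_i$ are positive.
\end{assump}

\begin{lemma}\label{lem:back}
Under Assumption \ref{a:pos}, let $W$ be an algebra with $x(t)\in W$ and $Q(t)W\subseteq W$ for all small $t>0$. Then $W\supseteq W_\theta$.
\end{lemma}

\begin{proof}
Since $x(0)=\rho\lambda$ and $Q(0)=S$, letting $t\to0$ gives $\lambda\in W$ and $SW\subseteq W$. The entrywise quotient $p(t)$ of $x(t)$ by $\lambda$ is then constant on the blocks of $W$, for small $t$. So $W$ contains
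\begin{equation}\label{eq:pprime}
p'(0)=\rho\big((1-\rho)\lambda-\mu\big),
\end{equation}
and hence contains $\mu$.
\end{proof}

\section{Limits from a single tree}\label{sec:count}

For statements about one growing tree, and only for those, we need a second assumption.

\begin{assump}\label{a:super}
The matrix $S$ is irreducible, and the Perron eigenvalue $\omega$ of $A$ is positive.
\end{assump}

Let $u$ be the positive left eigenvector of $A$ for $\omega$, with entries summing to $1$. The quotient $\bar\theta$ satisfies the same assumptions with the same $\omega$, and its eigenvector is obtained by summing $u$ over blocks. The type counts form a positively regular, non-singular branching process with bounded offspring numbers, so the following result applies.

\begin{theorem}[\cite{Athreya1968}]\label{thm:Ath}
Under Assumptions \ref{a:pos} and \ref{a:super}, let $\mathbf n_t$ be the vector of numbers of living lineages of each type, at time $t$ after the start. Then $e^{-\omega t}\mathbf n_t\to\Xi u$ almost surely, for a random variable $\Xi\ge0$. Non-extinction has positive probability, and $\Xi>0$ almost surely on that event.
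\end{theorem}

In an observed tree of depth $T$, let $N$ be the number of leaves. Let $N_\tau$ be the number of internal nodes whose left subtree has shape $\tau$. For $0<h<T$, let $\mathcal T_1,\dots,\mathcal T_{K_h}\in\mathcal X_h$ be the subtrees descending from age $h$. On $\mathcal Z=[m]\times(0,\infty)$ define
$$\nu_\theta(\{i\}\times dt)=\rho^{-1}u_i\lambda_ip_i(t)^2e^{-\omega t}\,dt .$$
This is a probability measure, since \eqref{eq:p} shows that its density summed over $i$ is the derivative of $-\rho^{-1}e^{-\omega t}u^Tp(t)$. Part (3) below is a fringe-tree limit of the kind studied in \cite{Aldous1991}.

\begin{prop}\label{prop:LLN}
Under Assumptions \ref{a:pos} and \ref{a:super}, fix $h>0$, a bounded measurable $f$ on $\mathcal X_h$, and $\tau\in\mathcal S$. As $T\to\infty$, in probability under $P_{\pi,T}$:
\begin{enumerate}
\item $T^{-1}\log N\to\omega$ and $T^{-1}\log K_h\to\omega$;
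\item $K_h^{-1}\sum_vf(\mathcal T_v)\to\int f\,dP_{u,h}$;
\item $N_\tau/N\to\int g_\tau\,d\nu_\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
The event that the reconstructed tree is non-empty differs from non-extinction by an event whose probability tends to $0$. So it suffices to prove convergence on non-extinction.

Let $n$ be the number of all lineages alive at age $h$. On non-extinction, $T^{-1}\log n\to\omega$ and the type frequencies among these lineages tend to $u$. Given their types, their futures are independent. Suppose each contributes a quantity depending on its future, with finite variance and with mean $c_i$ for type $i$. By Chebyshev's inequality, the total divided by $n$ tends to $u^Tc$. This gives
$$\frac Nn\to\rho\, u^Te^{Ah}\one=\rho e^{\omega h},\qquad \frac1n\sum_vf(\mathcal T_v)\to\sum_iu_ip_i(h)(P_hf)_i .$$
Taking also $f=1$ yields (1) and (2).

A speciation of type $j$ at age $t$ is counted by $N_\tau$ with probability $p_j(t)^2g_\tau(j,t)$. Hence the number of such nodes younger than $h$, divided by $n$, tends to
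$$\int_0^he^{\omega(h-t)}\sum_ju_j\lambda_jp_j(t)^2g_\tau(j,t)\,dt=\rho e^{\omega h}\int_{\{t<h\}}g_\tau\,d\nu_\theta .$$
Fewer than $n$ nodes are older than $h$, and $n/N\to\rho^{-1}e^{-\omega h}$. Letting $h\to\infty$ proves (3).
\end{proof}

\section{Identifiability from the reconstructed tree}\label{sec:main}

The next proposition says that the distributions $P_{i,t}$ satisfy no linear relations except the equalities of Lemma \ref{lem:lump}.

\begin{prop}\label{prop:alg}
Under Assumption \ref{a:pos}, for every $t>0$ the space
$$W_t=\{P_tf: f\text{ bounded and measurable on }\mathcal X_t\}$$
equals $W_\theta$.
\end{prop}

\begin{proof}
Clearly $\one\in W_t$, and $W_t\subseteq W_\theta$ by Lemma \ref{lem:lump}. Let $0<s<t$. A function $f$ on $\mathcal X_s$ defines one on $\mathcal X_t$: apply $f$ to the part below age $s$ if no node is older than $s$, and give the value $0$ otherwise. Its vector of expectations is $\Phi(t,s)P_sf$. Thus $\Phi(t,s)W_s\subseteq W_t$, and $\dim W_t$ is non-decreasing in $t$. The dimension is therefore constant on some interval $(0,\epsilon)$, and
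\begin{equation}\label{eq:flow}
W_t=\Phi(t,s)W_s\qquad(0<s<t<\epsilon).
\end{equation}

Fix such $s,t$, and let $a,b\in W_t$. Write $a=\Phi(t,s)P_sf$ and $b=\Phi(t,s)P_sg$. Apply \eqref{eq:split} with $T=t$, divide by $t-r$, and let $r\uparrow t$. Since $W_t$ is closed, we obtain
$$x(t)\odot a\odot b\in W_t .$$
Taking $b=\one$ shows that multiplication by $x(t)$ maps $W_t$ into itself. This map is injective on $\R^m$, because all $x_i(t)>0$, so its inverse also preserves $W_t$. Hence $a\odot b\in W_t$. Thus $W_t$ is an algebra containing $x(t)$.

There are finitely many algebras, and by \eqref{eq:flow} $W_t$ varies continuously on $(0,\epsilon)$. So it equals one algebra $W$ on this interval. Differentiating $\Phi(t,s)a\in W$ at $t=s$, for $a\in W$, shows that $Q(s)-\diag x(s)$ preserves $W$. Therefore $Q(s)$ does too, and Lemma \ref{lem:back} gives $W\supseteq W_\theta$. As $\dim W_t$ is non-decreasing, $W_t=W_\theta$ for all $t>0$.
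\end{proof}

This leads to our first main result.

\begin{theorem}\label{thm:main}
Let $(\pi,\theta)$ and $(\pi^*,\theta^*)$ satisfy Assumption \ref{a:pos}, with any numbers of types, and let $T>0$. Their tree distributions at depth $T$ are equal if and only if their reductions are equal up to label swapping.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lump}, equal reductions give equal distributions. For the converse, we may assume that each model is its own reduction.

Consider the coarsest lumping of $\theta\oplus\theta^*$. It restricts to a lumping of $\theta$ and to one of $\theta^*$, so each block contains at most one type from each. Call two types in the same block \emph{partners}. By Proposition \ref{prop:alg}, the indicator vector of any block $B$ is $P_Tf$ for some $f$. Integrating $f$ against the two tree distributions gives
\begin{equation}\label{eq:mass}
\tilde\pi(B)=\tilde\pi^*(B).
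\end{equation}
So every type in the support of $\pi$ has a partner.

Suppose $i$ has a partner and $s_{ik}>0$ for some $k\neq i$. The partner switches into the block of $k$ at the same positive rate, so $k$ has a partner. Since all types are accessible from the support of $\pi$, every type of $\theta$ has a partner. By symmetry, so does every type of $\theta^*$.

Partnership is thus a bijection, and it preserves all rates by the definition of a lumping. It then preserves $p(T)$, and \eqref{eq:mass} shows that it carries $\pi$ to $\pi^*$.
\end{proof}

\begin{cor}\label{cor:single}
Under Assumptions \ref{a:pos} and \ref{a:super}, fix any $h>0$. The limiting distribution $P_{u,h}$ of the depth-$h$ subtrees of a single tree determines $\bar\theta$ up to label swapping. Among $m$-type parameters satisfying these assumptions, $\theta$ is identifiable up to label swapping if and only if it is reduced.
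\end{cor}

\begin{proof}
The limit exists by Proposition \ref{prop:LLN}. Apply Theorem \ref{thm:main} with root distribution $u$. If $\theta$ is reduced, an $m$-type model with quotient $\theta$ equals $\theta$ up to label swapping. If not, take distinct types $i,k$ in one block. Increasing $s_{ik}$ by any amount leaves the quotient, and so the tree distribution, unchanged.
\end{proof}

\begin{rmk}
The space $W_\theta$ contains $\lambda$, and it contains $U^n\one$ for all $n$, where $U=S-\diag(\lambda)$. So $\theta$ is reduced if the $\lambda_i$ are distinct, and also if $\one,U\one,\dots,U^{m-1}\one$ are linearly independent. The main theorem of \cite{DAR2022} assumes both conditions.

The three edge lengths used there cannot identify all reduced models. Their limiting distribution function is $\sum_jb_j(\ell_0)F_j(\ell_1)F_j(\ell_2)$, where
$$b(\ell)^T=u^T\int_0^\ell e^{Ur}\diag(\lambda)\,dr,\qquad F(\ell)=\one-e^{U\ell}\one .$$
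Take $\mu=0$, $\lambda=(1,1,1,2)$ and
$$S=\begin{pmatrix}-4&1&2&1\\1&-4&1&2\\1&1&-5&3\\1&1&1&-3\end{pmatrix}.$$
This model is reduced, since $s_{14},s_{24},s_{34}$ are distinct. Row vectors of the form $(c,c,c,c')$ are preserved by $S$ and $\diag(\lambda)$, so $u^T$ and $b(\ell)^T$ have this form. Let $O$ be a small rotation of the first three coordinates about $(1,1,1)$. Then $OSO^T$ is a different switching matrix, with the same $b$ and with $F$ replaced by $OF$. The three-edge distribution is unchanged.
\end{rmk}

\begin{rmk}
Assumption \ref{a:pos} is needed. Take $\lambda=(1,0,0)$, $\mu=0$ and a root of type $1$, with $s_{12}=1$, $s_{23}=a$, $s_{31}=b$ the only nonzero switching rates. The model is reduced. Exchanging $a$ and $b$ preserves the distribution of the time spent away from type $1$, and hence the tree distribution.
\end{rmk}

\begin{rmk}
Suppose a trait $\kappa(i)$ of the type is recorded at each leaf, as in \cite{Maddison2007,Beaulieu2016}. Theorem \ref{thm:main} then holds with lumpings and label swaps required to preserve $\kappa$. Indeed, $W_t$ now also contains $\Phi(t,0)\one_{\{\kappa=c\}}$ for each trait value $c$. Letting $t\to0$ puts $\one_{\{\kappa=c\}}$ in $W$, and the rest of the proof is unchanged.
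\end{rmk}

\begin{rmk}
Theorem \ref{thm:main} also classifies models with unknown, type-dependent sampling probabilities $\rho_i>0$, for which Lemma \ref{lem:recon} holds with $p_i(0)=\rho_i$. For a small common value $\rho$, put $C=\diag(\rho_i/\rho)$. Define $\theta^*$ by $\lambda^*=C\lambda$ and $A^*=C^{-1}AC$. Then $\mu^*=\lambda^*-A^*\one$ is non-negative for small $\rho$. With sampling probability $\rho$, this model has $p^*=C^{-1}p$, and so the same $x$ and $Q$ as the original. Any two models can thus be brought to a common $\rho$ and compared. In particular, $\rho$ itself is not identifiable, as is known for one type \cite{Stadler2009}.
\end{rmk}

\section{Identifiability from the tree shape}\label{sec:shape}

We now discard all node ages, and even their order. Assumption \ref{a:pos} is in force throughout this section. Put
$$\Psi(i,t)=\big(g_\tau(i,t)\big)_{\tau\in\mathcal S}\in[0,1]^{\mathcal S},$$
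and give $[0,1]^{\mathcal S}$ the product topology. Then $\Psi(i,0)$ is the point mass $\delta_\bullet$, and $\Psi(i,t)\ne\delta_\bullet$ for $t>0$. A \emph{polynomial} on $[0,1]^{\mathcal S}$ involves finitely many coordinates.

Follow the leftmost lineage of the pure-birth process of Lemma \ref{lem:recon}. Measure time along it by the integral $\sigma$ of its splitting rate. Its type and age then form a time-homogeneous Markov process $Y_\sigma$ on $\mathcal Z$, which ends at the time $\zeta$ when the age reaches $0$. In state $(i,t)$, the age decreases at speed $1/x_i(t)$ and the type jumps to $k$ at rate $q_{ik}(t)/x_i(t)$. Splits occur at the points of a unit-rate Poisson process independent of $Y$.

Let $V_\sigma f(z)=\mathbb E_z[f(Y_\sigma);\sigma<\zeta]$ and $\mathcal R=\int_0^\infty e^{-\sigma}V_\sigma\,d\sigma$. Conditioning on the first split gives
\begin{equation}\label{eq:res}
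g_{\tau\vee\tau'}=\mathcal R(g_\tau g_{\tau'}).
\end{equation}
Finally, set $X_\sigma=\Psi(Y_\sigma)$ for $\sigma<\zeta$ and $X_\sigma=\delta_\bullet$ for $\sigma\ge\zeta$. The paths of $X$ are right-continuous with left limits, and are continuous at $\zeta$.

\begin{prop}\label{prop:path}
Let $\nu,\nu'$ be probability measures on $\mathcal Z$ with $\int g_\tau\,d\nu=\int g_\tau\,d\nu'$ for all $\tau$. Then the process $X$ has the same law for $Y_0\sim\nu$ as for $Y_0\sim\nu'$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the space of finite signed measures on $\mathcal Z$ that annihilate every $g_\tau$. Since $\sum_\tau g_\tau=1$, its members have total mass $0$.

Let $\chi\in\mathcal N$. By \eqref{eq:res}, $(\chi\mathcal R)(g_\tau g_{\tau'})=0$ for all $\tau,\tau'$. Summing over $\tau'$ shows that $\chi\mathcal R\in\mathcal N$. By induction, for all $n\ge0$,
$$0=(\chi\mathcal R^{n+1})(g_\tau g_{\tau'})=\int_0^\infty\frac{\sigma^n}{n!}e^{-\sigma}\,(\chi V_\sigma)(g_\tau g_{\tau'})\,d\sigma .$$
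The function $\sigma\mapsto(\chi V_\sigma)(g_\tau g_{\tau'})$ is bounded and right-continuous. Its Laplace transform is analytic in the right half-plane and vanishes to infinite order at $1$. So the function is zero for every $\sigma\ge0$.

Taking $\sigma=0$ shows that $g_\tau\chi\in\mathcal N$. Summing over $\tau'$ shows that $\chi V_\sigma\in\mathcal N$. Apply these two operations repeatedly, starting from $\nu-\nu'$. By the Markov property,
$$\mathbb E\big[h_1(X_{\sigma_1})\cdots h_n(X_{\sigma_n});\ \sigma_n<\zeta\big]$$
is the same under $\nu$ and $\nu'$, for all polynomials $h_k$ and all $0\le\sigma_1\le\dots\le\sigma_n$. The restriction $\sigma_n<\zeta$ can be omitted when the $h_k$ vanish at $\delta_\bullet$, and every polynomial differs from such a one by a constant. By the Stone--Weierstrass theorem the finite-dimensional distributions agree, and hence so do the laws.
\end{proof}

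Applied to $\theta\oplus\theta^*$, this proposition compares two different models. We now read off the rates from the velocity and the jumps of $X$.

\begin{lemma}\label{lem:match}
Let $\phi:[0,t]\to[0,t^*]$ be an analytic bijection with $\phi'>0$. For the types $k$ of $\theta$ and $l$ of $\theta^*$, define curves on $[0,t]$ by $\gamma_k(r)=\Psi(k,r)$ and $\gamma^*_l(r)=\Psi^*(l,\phi(r))$. If $\gamma_i=\gamma^*_j$, then for all $r\in[0,t]$ and every curve $\gamma\ne\gamma_i$,
\begin{equation}\label{eq:match}
x_i(r)=\phi'(r)\,x^*_j(\phi(r)),\qquad \sum_{k:\gamma_k=\gamma}q_{ik}(r)=\phi'(r)\sum_{l:\gamma^*_l=\gamma}q^*_{jl}(\phi(r)).
\end{equation}
\end{lemma}

\begin{proof}
The curves have analytic coordinates, and the $\bullet$-coordinate of $\gamma_i$ is not constant. So for all but finitely many $r\in(0,t)$, distinct curves take distinct values at $r$ and $\gamma_i'(r)\ne0$. By continuity it suffices to treat such $r$.

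Put $y=\gamma_i(r)$. By Proposition \ref{prop:path}, $X$ has the same law from $(i,r)$ as from $(j,\phi(r))$. For a polynomial $h$, equate the right derivatives of $\mathbb E\,h(X_\sigma)$ at $\sigma=0$:
\begin{multline*}
\frac1{x_i(r)}\Big[\sum_{k\ne i}q_{ik}(r)\big(h(\gamma_k(r))-h(y)\big)-(h\circ\gamma_i)'(r)\Big]\\
=\frac1{x^*_j(\phi(r))}\Big[\sum_{l\ne j}q^*_{jl}(\phi(r))\big(h(\gamma^*_l(r))-h(y)\big)-\frac{(h\circ\gamma_i)'(r)}{\phi'(r)}\Big].
\end{multline*}
Choose a linear form in finitely many coordinates that separates the distinct points appearing here and does not vanish on $\gamma_i'(r)$. Let $h$ be a univariate polynomial in this form. By Hermite interpolation, the values of $h$ at these points and the number $(h\circ\gamma_i)'(r)$ can be prescribed independently. Comparing their coefficients gives \eqref{eq:match}.
\end{proof}

\begin{lemma}\label{lem:distinct}
If $\theta$ is reduced and $i\ne k$, then for every $t>0$ we have $\Psi(i,r)=\Psi(k,r)$ for only finitely many $r\in[0,t]$.
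\end{lemma}

\begin{proof}
Partition the types according to their curves $\Psi(k,\cdot)$ on $[0,t]$, and let $W$ be the algebra of this partition. Apply Lemma \ref{lem:match} with $\theta^*=\theta$ and $\phi(r)=r$. It gives $x(r)\in W$ and, since $Q(r)$ has zero row sums, $Q(r)W\subseteq W$. By Lemma \ref{lem:back}, $W=\R^m$. So the curves are distinct, and analyticity finishes the proof.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\theta,\theta^*$ be reduced. Suppose $\Psi(i,t)=\Psi^*(j,t^*)$, where $t,t^*>0$ and $i$ is not absorbing. Then there is a bijection $\beta$ from the types accessible from $i$ to those accessible from $j$, with $\beta(i)=j$, such that
$$\lambda_k=c\lambda^*_{\beta(k)},\qquad\mu_k=c\mu^*_{\beta(k)},\qquad s_{kl}=cs^*_{\beta(k)\beta(l)},\qquad\text{where }c=t^*/t .$$
\end{prop}

\begin{proof}
By Proposition \ref{prop:path}, $X$ has the same law from $(i,t)$ as from $(j,t^*)$. The ages of switches have densities, so by Lemma \ref{lem:distinct} every switch is almost surely a discontinuity of $X$. Thus, up to a null set, $X$ is continuous exactly when no switch occurs. This event has positive probability, and on it the path is deterministic. The two switch-free paths must therefore coincide.

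Put $\Gamma_i(r)=\int_0^rx_i$, and define $\Gamma^*_j$ likewise. The two paths first reach $\delta_\bullet$ at times $\Gamma_i(t)$ and $\Gamma^*_j(t^*)$, so these numbers are equal. Then $\phi=(\Gamma^*_j)^{-1}\circ\Gamma_i$ is an analytic bijection $[0,t]\to[0,t^*]$ with $\phi'>0$. In the notation of Lemma \ref{lem:match}, equality of the paths says that $\gamma_i=\gamma^*_j$.

Call $k$ and $l$ partners if $\gamma_k=\gamma^*_l$. By Lemma \ref{lem:distinct}, a type has at most one partner. If $k,l$ are partners and $k$ can switch to $k'$, then by \eqref{eq:match} $k'$ has a partner to which $l$ can switch. The same holds with the two models exchanged. So partnership gives a bijection $\beta$ between the accessible sets. Relabel so that $\beta$ is the identity. For accessible $k\ne l$, \eqref{eq:match} becomes
\begin{equation}\label{eq:timechange}
x_k=\phi'\cdot(x^*_k\circ\phi),\qquad q_{kl}=\phi'\cdot(q^*_{kl}\circ\phi).
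\end{equation}
Now $q_{kl}x_k/x_l=s_{kl}\lambda_k/\lambda_l$ does not depend on age. Hence
$$s_{kl}\frac{\lambda_k}{\lambda_l}=\phi'(r)\,s^*_{kl}\frac{\lambda^*_k}{\lambda^*_l}\qquad(0\le r\le t).$$
As $i$ is not absorbing, some $s_{il}$ is positive. So $\phi'$ is constant, and $\phi(r)=cr$.

At $r=0$, \eqref{eq:timechange} gives $\lambda_k=c\lambda_k^*$ and $s_{kl}=cs^*_{kl}$. It then gives $p_k(r)=p^*_k(cr)$, and \eqref{eq:pprime} yields $\mu_k=c\mu^*_k$.
\end{proof}

We can now say exactly when the shape suffices.

\begin{theorem}\label{thm:shape}
Fix $T>0$. Among models satisfying Assumption \ref{a:pos}, with any number of types, the distribution of the shape at depth $T$ determines the reduction of $(\pi,\theta)$ up to label swapping if and only if the root distribution of that reduction gives no mass to absorbing types.
\end{theorem}

\begin{proof}
We may replace all models by their reductions. Suppose $\pi$ gives no mass to absorbing types, and $(\pi^*,\theta^*)$ has the same shape distribution. By Proposition \ref{prop:path} the laws of $X_0$ agree:
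$$\sum_i\tilde\pi_i\,\delta_{\Psi(i,T)}=\sum_j\tilde\pi^*_j\,\delta_{\Psi^*(j,T)}.$$
Whenever $\pi_i>0$ and $\Psi(i,T)=\Psi^*(j,T)$, Proposition \ref{prop:rigid} applies with $c=1$ and gives $P_{i,T}=P^*_{j,T}$. Grouping the terms by atom, we obtain $P_{\pi,T}=P^*_{\pi^*,T}$. Theorem \ref{thm:main} now applies.

Conversely, suppose $\pi_i>0$ with $i$ absorbing. The shape under $P_{i,T}$ is that of a unit-rate Yule process run for time $\Gamma_i(T)$. Add a new absorbing type, whose extinction rate exceeds all those of $\theta$. As its speciation rate ranges over $(0,\infty)$, so does its value of $\Gamma(T)$, by continuity and the bounds on $p$. Choose the rate so that this value is $\Gamma_i(T)$, and move the mass $\tilde\pi_i$ to the new type. The shape distribution is unchanged, but the reduction is different.
\end{proof}

\begin{theorem}\label{thm:fringe}
Let $\theta,\theta^*$ satisfy Assumptions \ref{a:pos} and \ref{a:super}, and let $\bar\theta$ have at least two types. The single-tree limits of $N_\tau/N$ agree for all $\tau$ if and only if $\bar\theta=c\bar\theta^*$ for some $c>0$, up to label swapping. Together with the limit of $T^{-1}\log N$, they determine $\bar\theta$ up to label swapping.
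\end{theorem}

\begin{proof}
We may assume both models are reduced. Multiplying all rates by $c$ and dividing $T$ by $c$ preserves the shape distribution, which gives one direction.

If the limits agree, Propositions \ref{prop:LLN} and \ref{prop:path} show that $\Psi$ and $\Psi^*$ push $\nu_\theta$ and $\nu_{\theta^*}$ forward to the same measure. The images of $\Psi$ and $\Psi^*$ are $\sigma$-compact and have full measure, so $\Psi(i,t)=\Psi^*(j,t^*)$ for some $i,j$ and $t,t^*>0$. By irreducibility, $i$ is not absorbing and all types are accessible. Proposition \ref{prop:rigid} gives $\theta=c\theta^*$ up to label swapping. Finally, $\omega=c\omega^*$ determines $c$.
\end{proof}

\begin{rmk}
Two types are necessary here. For $m=1$, equation \eqref{eq:p} gives $p(t)=\rho e^{\omega t-\Gamma(t)}$. In the variable $\sigma=\Gamma(t)$ the measure $\nu_\theta$ is then $e^{-\sigma}d\sigma$, and the limits of $N_\tau/N$ do not depend on the parameters.
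\end{rmk}

\section{Consistency of maximum likelihood}\label{sec:ML}

Let one metric tree of depth $T$ be observed, with distribution $\mathbb P=P^{\theta_0}_{\pi,T}$. Assume that $\theta_0$ satisfies Assumptions \ref{a:pos} and \ref{a:super}. By Lemma \ref{lem:lump} we may take it to be reduced, with $m_0$ types. Candidate parameters $\theta$ need not satisfy either assumption.

Let $\|\theta\|$ be the largest of the $m^2+m$ rates of $\theta$, and let $\Theta_{m,R}$ be the set of $m$-type parameters with $\|\theta\|\le R$. For $m=m_0$, let $d(\theta,\theta_0)$ be the sup-norm distance, minimized over label swaps.

Let $D_i(\theta)$ be the density of the observed tree given root type $i$, obtained by integrating \eqref{eq:dens} over colorings. It is $p_i(T)$ times the density of $P^\theta_{i,T}$. The likelihood, maximized over the root distribution, is
$$L(\theta)=\max_iD_i(\theta).$$
Under $\theta_0$, the probability of a non-empty tree is bounded away from $0$. So the density of $\mathbb P$ is at most $C_0L(\theta_0)$, for a constant $C_0$ independent of $T$. For any event $E$, any $\theta$ and any $a>0$, it follows that
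\begin{equation}\label{eq:markov}
\mathbb P\big(E\cap\{L(\theta)\ge aL(\theta_0)\}\big)\le\frac{C_0}a\sum_iP^\theta_{i,T}(E).
\end{equation}

We first find finitely many statistics that separate $\theta_0$ from its competitors. Write $\bar P=P^{\theta_0}_{u,1}$, and $Pf$ for $\int f\,dP$.

\begin{lemma}\label{lem:sep}
Given $R,\epsilon>0$, there are $\eta>0$ and a finite set $\mathcal F$ of measurable functions $\mathcal X_1\to[-1,1]$ with the following property. Suppose $\theta$ has fewer than $m_0$ types, or $\theta\in\Theta_{m_0,R}$ and $d(\theta,\theta_0)\ge\epsilon$. Then every mixture $P=\sum_iw_iP^\theta_{i,1}$ satisfies $\max_{f\in\mathcal F}|Pf-\bar Pf|>2\eta$.
\end{lemma}

\begin{proof}
Fix $0<s<t<1$. By Proposition \ref{prop:alg}, there are $f_1,\dots,f_{m_0}$ such that the vectors $P^{\theta_0}_sf_a$ form the standard basis. For $r\in(s,t)$, let $M_r(P)$ be the $m_0\times m_0$ matrix with entries $PH_{r,t}(f_a,f_b)$. If $F$ is the $m\times m_0$ matrix with columns $P^\theta_sf_a$, then \eqref{eq:split} gives
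$$M_r(P)=F^T\Big[\int_r^t\Phi(v,s)^T\diag\big(x(v)\odot\Phi(1,v)^Tw\big)\Phi(v,s)\,dv\Big]F .$$
So $M_r(P)$ has rank at most $m$. Moreover, the limit of $M_r(P)/(t-r)$ as $r\uparrow t$ has rank at most the number of positive $\lambda_i$. For $P=\bar P$ this limit is non-singular, since $F=I$ and the weights are positive.

Choose $r$ with $M_r(\bar P)$ non-singular. This matrix is at positive distance from the set of singular matrices. So the functions $H_{r,t}(f_a,f_b)$, suitably scaled, handle all $\theta$ with $m<m_0$.

Now let $m=m_0$. If $P=\bar P$, the rank of the limit forces all $\lambda_i>0$, and Theorem \ref{thm:main} then gives $d(\theta,\theta_0)=0$. Hence for each pair $(w,\theta)$ under consideration, some $f$ with $|f|\le1$ has $Pf\ne\bar Pf$. The density of $P$ is pointwise continuous in $(w,\theta)$, so $Pf$ is continuous by Scheff\'e's lemma. These pairs form a compact set, so finitely many $f$ and one $\eta$ suffice.
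\end{proof}

Next we replace each parameter set by a finite grid.

\begin{lemma}\label{lem:grid}
There is a constant $C$, depending only on $\omega=\omega(\theta_0)$, such that the following holds for all $T\ge1$ and all integers $m,R\ge1$. There is a map $\theta\mapsto\theta^+$ of $\Theta_{m,R}$ into itself that takes at most $e^{Cm^3RT}$ values, moves each rate by at most $e^{-T}$, and satisfies $L(\theta)\le2L(\theta^+)$ on all trees with $N\le e^{2\omega T}$.
\end{lemma}

\begin{proof}
Round each rate up to a multiple of $1/n$, where $n=\lceil e^{(2\omega+5)mRT}\rceil$. There are $(Rn+1)^{m^2+m}$ possible results, which gives the count.

On $[0,1]^m\times\Theta_{m,R}$, the right side of \eqref{eq:p} has sup-norm Lipschitz constants at most $2mR$ in $p$ and $2m$ in the rates. Gronwall's inequality gives $|p_k-p^+_k|\le e^{2mRT}/n$ on $[0,T]$. Hence $|a_k-a^+_k|\le4mRe^{2mRT}/n$.

In \eqref{eq:dens}, the factors $\lambda_k$ and $s_{kl}$ do not decrease under rounding. The total length of the tree is at most $NT$. So each colored density for $\theta$ is at most $\exp(4mRTNe^{2mRT}/n)\le2$ times that for $\theta^+$. Integrating over colorings finishes the proof.
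\end{proof}

For $\theta$ with $m$ types, define the penalty $\pen(\theta)=m^3\big(T^3+\|\theta\|T^2\big)$.

\begin{theorem}\label{thm:ML}
Let $\theta_0$ be reduced, with $m_0$ types, and satisfy Assumptions \ref{a:pos} and \ref{a:super}. Fix $\epsilon>0$ and $R\ge\|\theta_0\|$. With probability tending to $1$ as $T\to\infty$:
\begin{enumerate}
\item every maximizer $\hat\theta$ of $L$ over $\Theta_{m_0,R}$ satisfies $d(\hat\theta,\theta_0)<\epsilon$;
\item the function $\log L-\pen$ has a maximizer over all numbers of types and all non-negative rates, and every maximizer $\hat\theta$ has $m_0$ types and satisfies $d(\hat\theta,\theta_0)<\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R_1$ be an integer exceeding both $R$ and $2\|\theta_0\|+1$. We first show that, with probability tending to $1$,
\begin{equation}\label{eq:A}
L(\theta)<e^{-T^4}L(\theta_0)
\end{equation}
simultaneously for all $\theta\in\Theta_{m_0,R_1}$ with $d(\theta,\theta_0)\ge\epsilon$, and all $\theta$ with $m<m_0$ and $\|\theta\|\le T^2$.

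Take $\mathcal F$ and $\eta$ from Lemma \ref{lem:sep}, for $R_1$ and $\epsilon/2$. Let $E$ be the event that $K_1\ge T^5$, that $N\le e^{2\omega T}$, and that
$$\Big|K_1^{-1}\sum_vf(\mathcal T_v)-\bar Pf\Big|\le\eta\qquad\text{for all }f\in\mathcal F .$$
By Proposition \ref{prop:LLN}, $\mathbb P(E)\to1$.

Let $\theta$ be any parameter covered by Lemma \ref{lem:sep}. Under $P^\theta_{i,T}$, condition on the colored tree above age $1$. The subtrees $\mathcal T_v$ are then independent, and the average of their distributions is a mixture $P$ of the $P^\theta_{k,1}$. Some $f\in\mathcal F$ has $|Pf-\bar Pf|>2\eta$. Hoeffding's inequality therefore gives
$$P^\theta_{i,T}(E)\le2e^{-\eta^2T^5/2}.$$
For large $T$, Lemma \ref{lem:grid} maps the parameters in \eqref{eq:A} to $e^{O(T^3)}$ grid points, all covered by Lemma \ref{lem:sep}. Apply \eqref{eq:markov} to each, with $a=e^{-T^4}/2$. The probability that $E$ holds and \eqref{eq:A} fails is at most $\exp(O(T^3)+T^4-\eta^2T^5/2)$, which tends to $0$. This proves \eqref{eq:A}, and (1) follows.

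Next, apply Lemma \ref{lem:grid} and \eqref{eq:markov} to each $\Theta_{m,k}$, for integers $m,k\ge1$. Use the event $\{N\le e^{2\omega T}\}$ and $a=e^{m^3kT^2/2}/2$. The sum of the resulting bounds,
$$\sum_{m,k\ge1}2C_0\,m\,e^{m^3k(CT-T^2/2)},$$
tends to $0$. Taking $k=\lfloor\|\theta\|\rfloor+1$, we find that with probability tending to $1$,
\begin{equation}\label{eq:B}
\log L(\theta)\le\log L(\theta_0)+\tfrac12m^3(\|\theta\|+1)T^2\qquad\text{for all }m\text{ and }\theta .
\end{equation}

Assume \eqref{eq:A} and \eqref{eq:B}, and let $\theta$ have penalized log-likelihood at least that of $\theta_0$. By \eqref{eq:B},
$$m^3\big(T+\tfrac12\|\theta\|-\tfrac12\big)\le m_0^3\big(T+\|\theta_0\|\big).$$
For large $T$ this forces $m\le m_0$ and $\|\theta\|\le T^2$. If $m=m_0$, it also forces $\|\theta\|\le R_1$. All such $\theta$ lie in a compact set, so a maximizer exists. Finally,
$$L(\theta)\ge e^{-\pen(\theta_0)}L(\theta_0)>e^{-T^4}L(\theta_0).$$
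By \eqref{eq:A}, we must have $m=m_0$ and $d(\theta,\theta_0)<\epsilon$.
\end{proof}

\begin{rmk}
In applications the likelihood is often conditioned on survival, or averaged over root types with fixed positive weights. On $\Theta_{m_0,R}$ either choice changes $L$ by a factor $e^{O(T)}$, since $p_i(T)\ge\rho e^{-RT}$. By \eqref{eq:A}, part (1) holds for these likelihoods as well.
\end{rmk}

\section{Discussion}\label{sec:discuss}

For constant rates, positive speciation rates and known sampling, Theorem \ref{thm:main} shows that lumping and inaccessible types account for all failures of identifiability. In particular, type-dependent extinction rates can be recovered from living species alone, even when all speciation rates are equal. Theorems \ref{thm:shape} and \ref{thm:fringe} show that they can be recovered with no dates other than the depth of the tree.

Some questions remain. Part (1) of Theorem \ref{thm:ML} uses an upper bound on the rates and part (2) uses a penalty. We have not proved consistency of the unpenalized estimator over unbounded rates. We also give no rate of convergence, and parameters close to a non-reduced model may require very large trees. The single-tree results assume irreducibility, without which some types may occur only finitely often.

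Our algebra argument uses the fact that both children inherit the type of their parent. Models with type changes at speciation, or with types that cannot speciate, will need a different classification. The same is true of time-dependent rates, where the non-identifiability of \cite{Louca2020} is already present with one type.

\end{document}
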